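\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dt}{\partial_t}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof for the Navier-Stokes-Coriolis equations]{A short proof of global existence for axisymmetric Navier-Stokes-Coriolis flows, uniformly in the viscosity}
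\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 35Q31, 76D03, 76U05}
\keywords{Rotating fluids, inviscid limit, null structure, dispersion}

\begin{document}

\begin{abstract}
We give a short proof of Ko's theorem that small axisymmetric data for the 3D Navier-Stokes-Coriolis equations produce global solutions, with one threshold for all viscosities $\nu\in[0,\infty)$. The proof includes the inviscid case, due to Guo, Pausader and Widmayer, and asks less of the data. It rests on two pointwise identities which show that the axisymmetric vorticity nonlinearity gains a factor $|x|^{-1}$. Duhamel's formula then closes by linear decay and H\"older's inequality, without normal forms or any frequency decomposition of the bilinear terms.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

An incompressible fluid of viscosity $\nu\ge0$, seen from a frame rotating about the vertical axis, obeys the Navier-Stokes-Coriolis equations
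\begin{equation}\label{eq:full}
\dt U-\nu\Delta U+(U\cdot\nabla)U+\delta^{-1}e_3\times U+\nabla P=0,\qquad \dv U=0,\qquad (t,x)\in\R_+\times\R^3.
\end{equation}
Here $\delta^{-1}>0$ measures the strength of the rotation. For $u(t,x)=\delta U(\delta t,x)$ and $\kappa=\nu\delta$, the system becomes
\begin{equation}\label{eq:NSC}
\dt u-\kappa\Delta u+(u\cdot\nabla)u+e_3\times u+\nabla p=0,\qquad \dv u=0,\qquad u(0)=u_0.
\end{equation}

The Coriolis force is dispersive, and for fixed $\nu>0$ this gives global solutions when the rotation is fast \cite{CDGG,KLT}. The resulting thresholds degenerate as $\nu\to0$. Without viscosity the problem is quasilinear, and linear waves decay only at the nonintegrable rate $t^{-1}$. Building on \cite{GHPW}, Guo, Pausader and Widmayer \cite{GPW} nevertheless constructed global solutions for $\kappa=0$ and small axisymmetric data. Ko \cite{Ko} then found a threshold valid for all $\kappa$. Our purpose is to give a simple proof of this last result.

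\begin{theorem}[cf.\ {\cite[Theorem 1.1]{Ko}}]\label{thm:intro}
There are constants $\epsilon^*,C>0$ and a norm $Y$, all independent of $\kappa\in[0,\infty)$, with the following properties.

(a) Every divergence-free axisymmetric $u_0\in H^{200}(\R^3)$ with $\|u_0\|_Y\le\epsilon^*$ generates a unique solution $u\in C([0,\infty);H^{200})$ of \eqref{eq:NSC}. Consequently the rigid rotation $(-x_2,x_1,0)$, as a solution of the Navier-Stokes equations, is globally stable under axisymmetric perturbations, with a threshold independent of $\nu\in[0,\infty)$.

(b) Let $U_1,U_2$ solve \eqref{eq:full} with viscosities $\nu_1,\nu_2$ and the same datum $\delta^{-1}u_0$, where $u_0$ is as in (a). If $\delta|\nu_1-\nu_2|\le1$, then for all $t\ge0$,
\begin{equation}\label{eq:limit}
\|U_1(t)-U_2(t)\|_{L^2}^2\lesssim|\nu_1-\nu_2|\,\delta^{-2-C\epsilon^*}(\epsilon^*)^2\,t^{1+C\epsilon^*}.
\end{equation}
\end{theorem}

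The norm $Y$ is defined in \eqref{eq:Y}, and is finite for Schwartz data. Theorem \ref{thm:main} adds the decay rate $t^{-1}$ and bounds on the energies.

\subsection{Comparison with earlier results}

The proofs in \cite{GPW,Ko} propagate two anisotropic norms, called $B$ and $X$, of the profile of the solution. Each of the three functions in a bilinear interaction is localized in up to four dyadic parameters. The resulting configurations are treated in turn, by repeated integration by parts, set size estimates and normal forms. Ren and Tian \cite{RT} removed the symmetry assumption when $\kappa=0$, by a further development of that analysis.

Here the whole bilinear analysis is replaced by Lemma \ref{lem:identities} and H\"older's inequality. No result of these papers is used. Our hypotheses follow from those of the precise statement \cite[Theorem 3.1]{Ko}, and the assumptions made there on the $B$ and $\dot H^{-1}$ norms can be dropped; see Corollary \ref{cor:Ko}. Small and large viscosities are treated together. We neither need nor recover the auxiliary bounds on the $B$ and $X$ norms of the profile at later times. Axisymmetry is essential to our argument, which therefore does not give the theorem of \cite{RT}.

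\subsection{Outline of the method and plan of the paper}

Let $S=x\cdot\nabla$, and let $\Psi=(-\Delta)^{-1}\curl u$ be the vector potential. There are three steps.
\begin{enumerate}
\item Linear axisymmetric waves decay like $t^{-1}$ in $L^\infty$ and at least like $t^{-13/16}$ in $L^8$. It suffices that $x\otimes\curl u_0$ and a few of its derivatives along $\nabla$ and $S$ lie in $L^2$.
\item For axisymmetric $u$, the tensor $x\otimes\curl(u\cdot\nabla u)$ is a quadratic expression with \emph{constant coefficients} in derivatives along $\nabla$ and $S$ of $\Psi$, $u$ and their reflections. Thus the nonlinearity absorbs exactly the weight that the first step requires.
\item Up to derivatives, the $L^2$ norm of this expression is at most $\|\Psi\|_{L^8}\|u\|_{L^{8/3}}\lesssim t^{-13/12}$, which is integrable. The lost derivatives are recovered by interpolation with a high order energy, which grows slowly because of the $L^\infty$ decay.
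\end{enumerate}

Combining $L^q$ decay with high order energies is the classical scheme of Klainerman and Ponce \cite{KP} and Shatah \cite{Shatah}. Trading a null form for vector fields and a decaying weight goes back to Klainerman \cite{Klainerman}. For two-dimensional dispersive fluids, the null structure of the transport term has been used together with a scaling field, on the Fourier side, in \cite{PW,JW}. From \cite{GHPW,GPW} we take the dispersive unknowns, the slowly growing $S$-energies, the use of $S$-regularity in the linear estimate, and the scale invariant way of measuring data near the vertical frequency axis. From \cite{Ko} we take the idea of absorbing $[S,\Delta]$ by a linear combination of energies, and the Gronwall argument for (b). What we add is the second step, together with linear estimates that cost only one power of $x$.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:main} reduces the theorem to a bootstrap statement. Section \ref{sec:linear} contains the decay and energy estimates, and Section \ref{sec:bilinear} the identities. The bootstrap is closed in Section \ref{sec:close}. The appendix justifies the energy computation and compares our norms with those of \cite{Ko}.

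\section{Preliminaries}\label{sec:prelim}

We write $\jp{s}=1+|s|$, $\|f\|_q=\|f\|_{L^q(\R^3)}$ and $x^\perp=e_3\times x$, and we fix
\[
n=200.
\]
Constants never depend on $\kappa$, on time, or on the size of the data. A vector field is axisymmetric if $f(Rx)=Rf(x)$ for all rotations $R$ about $e_3$. In that case
\begin{equation}\label{eq:axi}
(x^\perp\cdot\nabla)f=e_3\times f.
\end{equation}

\subsection{Dispersive unknowns}

Write $\xi=\rho(\sin\phi\cos\theta,\sin\phi\sin\theta,\cos\phi)$, and use the right-handed orthonormal frame
\[
\e_\rho=\xi/\rho,\qquad \e_\phi=(\cos\phi\cos\theta,\cos\phi\sin\theta,-\sin\phi),\qquad \e_\theta=(-\sin\theta,\cos\theta,0).
\]
If $f$ is divergence-free and axisymmetric, then $\hat f=a\,\e_\theta+c\,\e_\phi$, where $a,c$ depend only on $(\rho,\phi)$. Equivalently,
\begin{equation}\label{eq:amp}
\hat f=h_+\e_++h_-\e_-,\qquad h_\pm=ia\mp c,\qquad \e_\pm=-\tfrac12(i\e_\theta\pm\e_\phi).
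\end{equation}
We call $h_\pm$ the \emph{amplitudes} of $f$. They satisfy $|h_+|^2+|h_-|^2=2|\hat f|^2$, and they are the Fourier transforms of the unknowns used in \cite{GPW,Ko}, namely
\[
U^\pm[f]=|\nabla_h|^{-1}(\partial_1f_2-\partial_2f_1\pm|\nabla|f_3),\qquad \nabla_h=(\partial_1,\partial_2).
\]

Since $i\e_\rho\times\e_\pm=\pm\e_\pm$, the operators $\curl$ and $\K:=(-\Delta)^{-1}\curl$ multiply $h_\pm$ by $\pm\rho$ and $\pm\rho^{-1}$. Let $\PP$ be the Leray projector. From $e_3=\cos\phi\,\e_\rho-\sin\phi\,\e_\phi$ we see that $\PP(e_3\times f)$ has Fourier transform $\cos\phi\,\e_\rho\times\hat f$. Hence the linear flow $\T_\kappa(t)$ of \eqref{eq:NSC} multiplies $h_\pm$ by $e^{\pm it\cos\phi-\kappa t\rho^2}$, and Duhamel's formula reads
\begin{equation}\label{eq:Duhamel}
u(t)=\T_\kappa(t)u_0-\int_0^t\T_\kappa(t-s)\NN(u(s))\,ds,\qquad \NN(u):=\PP(u\cdot\nabla u).
\end{equation}
We always write $\Psi=\K u$ and $\omega=\curl u$, so that $u=\curl\Psi$.

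\subsection{Vector fields}

The scaling field $S=x\cdot\nabla$ acts on Cartesian components. It preserves axisymmetry and incompressibility, commutes with $\PP$ and $\T_0(t)$, and satisfies
\begin{equation}\label{eq:comm}
S\partial_j=\partial_j(S-1),\qquad S\Delta=\Delta(S-2),\qquad S\K=\K(S+1),\qquad \widehat{Sf}=-(\rho\partial_\rho+3)\hat f.
\end{equation}
Let $Z$ denote any of $\partial_1,\partial_2,\partial_3,S$, and $Z^I$ a product of $|I|$ of them. Put
\[
\|f\|_{m,q}:=\sum_{|I|\le m}\|Z^If\|_q\simeq\sum_{|\alpha|+a\le m}\|\partial^\alpha S^af\|_q,\qquad \HH^m:=\{f:\|f\|_{m,2}<\infty\}.
\]
By \eqref{eq:comm} and the embeddings $H^2\subset L^\infty$ and $\dot H^{9/8}\subset L^8$,
\begin{equation}\label{eq:Sobolev}
\|f\|_{1,\infty}\lesssim\|f\|_{3,2},\qquad \|\K f\|_{m,8}\lesssim\|f\|_{m+1,2}.
\end{equation}
The usual proof of the Gagliardo-Nirenberg inequality applies to these norms.

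\begin{lemma}\label{lem:GN}
Let $2\le q_0\le\infty$, $2\le q_m<\infty$, and $\frac1{q_j}=(1-\frac jm)\frac1{q_0}+\frac jm\frac1{q_m}$ for $0\le j\le m$. Then
\[
\|f\|_{j,q_j}\lesssim\|f\|_{q_0}^{1-j/m}\|f\|_{m,q_m}^{j/m}.
\]
\end{lemma}

\begin{proof}
Smooth cutoffs at large scales are uniformly bounded in all these norms. So are mollifiers, because $S(f*\eta)=Sf*\eta+f*(S+3)\eta$. We may therefore take $f\in C_c^\infty$ real and scalar. Let $0<j<m$, $q=q_j$, and $g=Z^If$ with $|I|<j$. Each $Z$ has constant divergence, so integration by parts gives
\[
\int|Zg|^q\lesssim\int|g|\,|Zg|^{q-2}\big(|Z^2g|+|Zg|\big)\lesssim\|Zg\|_q^{q-2}\,\|f\|_{j-1,q_{j-1}}\|f\|_{j+1,q_{j+1}}.
\]
Also $\|f\|_q^2\le\|f\|_{q_{j-1}}\|f\|_{q_{j+1}}$. Thus $a_j=\|f\|_{j,q_j}$ satisfies $a_j^2\lesssim a_{j-1}a_{j+1}$, which implies the claim.
\end{proof}

\subsection{Localizations}

Fix a smooth even cutoff $\psi$, nonincreasing on $\R_+$, with $\mathbf 1_{[-1,1]}\le\psi\le\mathbf 1_{[-2,2]}$. Let $\varphi(s)=\psi(s)-\psi(2s)$, and let $P_k$ be the multiplier $\varphi(2^{-k}\rho)$. For integers $k$ and $p\le0$, set $k^+=\max\{k,0\}$ and
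\[
I_p=\{\phi\in(0,\pi):2^{p-1}\le\sin\phi\le2^p\},\qquad E_{k,p}=\{\xi:2^{k-1}\le\rho\le2^{k+1},\ \phi\in I_p\}.
\]
Each $I_p$ consists of one or two intervals of length comparable to $2^p$.

\section{Precise statement of the theorem}\label{sec:main}

For a function $h(\rho,\phi)$, put
\[
|h|_*^2:=|\partial_\phi h|^2+\frac{|h|^2}{\sin^2\phi}.
\]
For a divergence-free axisymmetric field $f$ with amplitudes $h_\pm$, define
\begin{equation}\label{eq:Y}
\|f\|_D:=\sup_{k\in\Z,\ p\le0}2^{3k^+}\sum_\pm\sum_{b=0}^3\big\|\,|(\rho\partial_\rho)^bh_\pm|_*\big\|_{L^2(E_{k,p},\,d\xi)},\qquad \|f\|_Y:=\|f\|_{n,2}+\|f\|_D.
\end{equation}
Lemma \ref{lem:weight} below gives $\|f\|_D\lesssim\sum_j\|x_j\curl f\|_{6,2}$, so smallness in $Y$ can also be checked in physical space.

\begin{theorem}\label{thm:main}
There are $\epsilon^*,C>0$ such that the following holds for all $\kappa\in[0,\infty)$ and $0<\epsilon\le\epsilon^*$. If $u_0$ is divergence-free and axisymmetric and $\|u_0\|_Y\le\epsilon$, then \eqref{eq:NSC} has a unique solution $u\in C([0,\infty);H^n)$, and
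\begin{equation}\label{eq:bounds}
\|u(t)\|_{1,\infty}\le C\epsilon\jp t^{-1},\qquad \|\Psi(t)\|_8\le C\epsilon\jp t^{-13/16},\qquad \|u(t)\|_{n,2}\le C\epsilon\jp t^{C\epsilon}.
\end{equation}
\end{theorem}

The following consequence contains \cite[Theorem 3.1]{Ko}. The norm $X$, which depends on a parameter $\beta>0$, is recalled in \eqref{eq:X}.

\begin{corollary}\label{cor:Ko}
Let $\beta>0$, and let $N\ge3$, $M\ge200$, $N_0\ge100$ be integers. There is $\epsilon>0$, independent of $\kappa\in[0,\infty)$, with the following property. If $u_0$ is divergence-free and axisymmetric, and $U_0^\pm=U^\pm[u_0]$ satisfy
\[
\|U_0^\pm\|_{H^{2N_0}}\le\epsilon,\qquad \|S^aU_0^\pm\|_2\le\epsilon\quad(0\le a\le M),\qquad \|S^bU_0^\pm\|_X\le\epsilon\quad(0\le b\le N),
\]
then \eqref{eq:NSC} has a global solution $u\in C([0,\infty);H^{2N_0})$.
\end{corollary}

Indeed, $\|u_0\|_Y\lesssim_\beta\epsilon$ by Lemma \ref{lem:compare}, and higher Sobolev regularity persists because $\|\nabla u\|_\infty$ is locally integrable in time. The scaling field of \cite{Ko} differs from ours by an additive constant, which only changes $\epsilon$ by a fixed factor.

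The quantity that we bootstrap is
\[
\MM(T):=\sup_{0\le t\le T}\Big(\jp t\,\|u(t)\|_{1,\infty}+\jp t^{13/16}\|\Psi(t)\|_8\Big).
\]

\begin{theorem}\label{thm:boot}
There are $K\ge1$ and $\epsilon^*>0$, independent of $\kappa$, such that the following holds. Let $u_0$ be as in Theorem \ref{thm:main}, and let $u$ be the solution on $[0,T^*)$ given by Proposition \ref{prop:energy}. Then $\MM(0)\le K\epsilon$, and for $T<T^*$,
\[
\MM(T)\le2K\epsilon\quad\Longrightarrow\quad\MM(T)\le K\epsilon.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:boot}]
The function $\MM$ is continuous, by \eqref{eq:Sobolev} and Proposition \ref{prop:energy}. Hence $\MM\le K\epsilon$ on $[0,T^*)$. The energy estimate \eqref{eq:energy} now gives the last bound in \eqref{eq:bounds}, and therefore $T^*=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The first assertion of (a) is contained in Theorem \ref{thm:main}. If $U$ is axisymmetric, then $(x^\perp\cdot\nabla)U+(U\cdot\nabla)x^\perp=2e_3\times U$ by \eqref{eq:axi}. Thus $x^\perp+U$ solves the Navier-Stokes equations exactly when $U$ solves \eqref{eq:full} with $\delta=\frac12$. Stability follows from \eqref{eq:bounds}.

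For (b), take $\epsilon=\epsilon^*$, and let $u_1,u_2$ be the rescaled solutions, with $\kappa_j=\delta\nu_j$. Their difference $v=u_1-u_2$ solves
\[
\dt v-\kappa_2\Delta v+\PP(e_3\times v+u_2\cdot\nabla v+v\cdot\nabla u_1)=(\kappa_1-\kappa_2)\Delta u_1,\qquad v(0)=0.
\]
Pairing with $v$ and using \eqref{eq:bounds}, we get $\frac d{dt}\|v\|_2\le C\epsilon\jp t^{-1}\|v\|_2+C\epsilon|\kappa_1-\kappa_2|\jp t^{C\epsilon}$. Therefore
\[
\|v(t)\|_2\le C\epsilon\,|\kappa_1-\kappa_2|\,t\jp t^{C\epsilon}.
\]
We may assume $C\epsilon\le1$. For $t\le1$, square this bound and use $|\kappa_1-\kappa_2|\le1$. For $t\ge1$, multiply it by $\|v(t)\|_2\le2\|u_0\|_2\le2\epsilon$. In both cases $\|v(t)\|_2^2\lesssim|\kappa_1-\kappa_2|\epsilon^2t^{1+C\epsilon}$. Since $(U_1-U_2)(t)=\delta^{-1}v(t/\delta)$, this is \eqref{eq:limit}.
\end{proof}

\section{Decay and energy estimates}\label{sec:linear}

\subsection{Linear decay}

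Interpolation between $L^2$ and the $L^\infty$ rate $t^{-1}$ gives the rate $t^{-3/4}$ in $L^8$. We need a slightly better one.

\begin{proposition}\label{prop:decay}
For divergence-free axisymmetric $f\in\HH^1$ and all $\kappa,t\ge0$,
\[
\jp t\,\|\T_\kappa(t)f\|_{1,\infty}+\jp t^{13/16}\|\K\T_\kappa(t)f\|_8\lesssim\|f\|_D.
\]
\end{proposition}

We use the following classical facts about Bessel functions; see \cite[Chapter VIII]{Stein}. First,
\begin{equation}\label{eq:Bessel1}
\int_0^{2\pi}e^{is\cos\theta}(1,\cos\theta,\sin\theta)\,d\theta=2\pi\big(J_0(s),iJ_1(s),0\big),\qquad |J_1(s)|\le|s|.
\end{equation}
Second, each $J\in\{J_0,J_1\}$ can be written, for $s\ge0$, as
\begin{equation}\label{eq:Bessel2}
J(s)=e^{is}A_+(s)+e^{-is}A_-(s),\qquad |A_\pm^{(j)}(s)|\lesssim\jp s^{-\frac12-j}\quad(j=0,1,2).
\end{equation}

\begin{lemma}\label{lem:unit}
Let $g(\rho,\phi)$ be supported in $\frac12\le\rho\le2$, and suppose that $\sum_{b\le2}\|\,|\partial_\rho^bg|_*\|_{L^2(E_{0,p})}\le1$ for all $p\le0$. Let $\e\in\{\e_\theta,\e_\phi\}$, $t\in\R$, and $v=\mathcal F^{-1}(e^{it\cos\phi}g\,\e)$. Then
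\[
\|v\|_\infty\lesssim\jp t^{-1},\qquad \|v\|_8\lesssim\jp t^{-13/16}.
\]
\end{lemma}

\begin{proof}
On $E_{0,p}$ we have $d\xi\simeq2^p\,d\rho\,d\phi\,d\theta$. The Cauchy-Schwarz inequality gives the first of the bounds
\begin{equation}\label{eq:g}
\sup_{p\le0}\int_{I_p}\big(\|\partial_\phi g\|_{H^2_\rho}+2^{-p}\|g\|_{H^2_\rho}\big)\,d\phi\lesssim1,\qquad \sup_\phi\|g(\cdot,\phi)\|_{H^2_\rho}\lesssim1.
\end{equation}
The second follows from the first by the fundamental theorem of calculus on each component of $I_p$.

For $0\le\sigma\le1$, let $v_\sigma$ be the part of $v$ with frequencies in $\{\sin\phi>\sigma\}$. Write $r=(x_1^2+x_2^2)^{1/2}$ and $z=x_3$. We claim that
\begin{equation}\label{eq:pointwise}
|v_\sigma(x)|\lesssim(\jp t+|x|)^{-1}\jp{\sigma r}^{-1/2}.
\end{equation}
This implies the lemma. Indeed, $\sigma=0$ gives the $L^\infty$ bound. For $\sigma>0$, integrating \eqref{eq:pointwise} gives
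\[
\|v_\sigma\|_8^8\lesssim\int_\R(\jp t+|z|)^{-8}dz\int_0^\infty\jp{\sigma r}^{-4}\,r\,dr\lesssim\jp t^{-7}\sigma^{-2}.
\]
By Plancherel's theorem and \eqref{eq:g} we have $\|v-v_\sigma\|_2\lesssim\sigma$, so that
\[
\|v-v_\sigma\|_8^8\le\|v-v_\sigma\|_\infty^6\|v-v_\sigma\|_2^2\lesssim\jp t^{-6}\sigma^2.
\]
The choice $\sigma=\jp t^{-1/4}$ yields $\|v\|_8^8\lesssim\jp t^{-13/2}$.

To prove \eqref{eq:pointwise}, we may take $x=(r,0,z)$ by axisymmetry. By \eqref{eq:Bessel1}, each component of $v_\sigma(x)$ is a constant multiple of
\begin{equation}\label{eq:G}
\int_{\sin\phi>\sigma}e^{it\cos\phi}G(\phi)\sin\phi\,d\phi,\qquad G(\phi)=\mu(\phi)\int e^{i\rho z\cos\phi}J(\rho r\sin\phi)\,g(\rho,\phi)\rho^2\,d\rho,
\end{equation}
where $(\mu,J)$ is one of $(1,J_1)$, $(\cos\phi,J_1)$, $(\sin\phi,J_0)$. Put
\[
y=r\sin\phi,\qquad \ell_\pm=z\cos\phi\pm r\sin\phi.
\]
By \eqref{eq:Bessel2}, $G=\mu\sum_\pm\int e^{i\rho\ell_\pm}A_\pm(\rho y)\,g\,\rho^2d\rho$. On the support of $g$ we have $|\partial_\rho^j[A_\pm(\rho y)]|\lesssim\jp y^{-1/2}$ for $j\le2$. Using \eqref{eq:g}, and integrating by parts twice in $\rho$ when $|\ell_\pm|\ge1$, we obtain
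\begin{equation}\label{eq:Gsize}
|G|\lesssim\jp y^{-1/2}\sum_\pm\jp{\ell_\pm}^{-2}.
\end{equation}
On the domain of integration $y\ge\sigma r$. Moreover $\ell_\pm=|x|\cos(\phi\mp\phi_0)$ for some $\phi_0$, so $\int_0^\pi\jp{\ell_\pm}^{-2}d\phi\lesssim\jp x^{-1}$. Hence
\begin{equation}\label{eq:space}
\jp x\,|v_\sigma(x)|\lesssim\jp{\sigma r}^{-1/2}.
\end{equation}

Next we bound the variation of $G$. If $\partial_\phi$ falls on $e^{i\rho\ell_\pm}$, we integrate by parts in $\rho$ as before. If it falls on $\mu$ or $A_\pm$, we take absolute values. If it falls on $g$, we use the form \eqref{eq:G}, in which either $J=J_1$ or $\mu=\sin\phi$. This gives
\[
|G'|\lesssim\jp y^{-1/2}\Big(1+\sum_\pm\frac{|\ell_\pm'|}{\jp{\ell_\pm}^2}\Big)+\frac{|y'|}{\jp y^{3/2}}+\Big(\min\{y,y^{-1/2}\}+\frac{\sin\phi}{\jp y^{1/2}}\Big)\|\partial_\phi g\|_{L^2_\rho}.
\]
Each of $\ell_+,\ell_-,y$ has at most two intervals of monotonicity in $(0,\pi)$. Changing variables on these intervals, we see that the first two terms have integral $O(\jp{\sigma r}^{-1/2})$ over $\{\sin\phi>\sigma\}$. By \eqref{eq:g}, the integral of the last term is bounded by a constant times
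\[
\sum_{p\le0,\ 2^p\ge\sigma}\Big(\min\{2^pr,(2^pr)^{-1/2}\}+2^p\jp{\sigma r}^{-1/2}\Big)\lesssim\jp{\sigma r}^{-1/2}.
\]
Finally, $t\,e^{it\cos\phi}\sin\phi=i\partial_\phi e^{it\cos\phi}$. One integration by parts in \eqref{eq:G}, with the boundary terms controlled by \eqref{eq:Gsize}, gives
\[
|t|\,|v_\sigma(x)|\lesssim\sup_{\sin\phi>\sigma}|G|+\int_{\sin\phi>\sigma}|G'|\,d\phi\lesssim\jp{\sigma r}^{-1/2}.
\]
Adding \eqref{eq:space} proves \eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
The symbol $e^{-\kappa t\rho^2}$ is independent of $\phi$, and its derivatives along $\rho\partial_\rho$ are bounded uniformly in $\kappa t\ge0$. Thus $\|e^{\kappa t\Delta}f\|_D\lesssim\|f\|_D$, and we may assume $\kappa=0$.

Let $h$ be one of $h_\pm$, $(\rho\partial_\rho+3)h_\pm$, $2^k\rho^{-1}h_\pm$. Up to sign, these are the amplitudes of $f$, $Sf$ and $2^k\K f$. The function $g=2^{3k/2}\varphi(\rho)h(2^k\rho,\phi)$ satisfies the hypothesis of Lemma \ref{lem:unit} after division by $C2^{-3k^+}\|f\|_D$. The phase $t\cos\phi$ is invariant under dilations, so rescaling gives
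\begin{align*}
\|P_k\T_0(t)f\|_\infty+\|P_kS\T_0(t)f\|_\infty&\lesssim2^{\frac32k-3k^+}\jp t^{-1}\|f\|_D,\\
\|P_k\K\T_0(t)f\|_8&\lesssim2^{(\frac32-\frac38-1)k-3k^+}\jp t^{-13/16}\|f\|_D.
\end{align*}
By Bernstein's inequality, a gradient costs a further factor $2^k$. The exponents $\frac32$, $\frac52$ and $\frac18$ all lie in $(0,3)$, so we can sum over $k\in\Z$.
\end{proof}

\subsection{Energy estimates}

\begin{proposition}\label{prop:energy}
Let $\kappa\ge0$, and let $u_0\in\HH^n$ be divergence-free and axisymmetric. There are $T^*\in(0,\infty]$ and a unique solution $u\in C([0,T^*);H^n\cap\HH^{n-1})$ of \eqref{eq:NSC}, which is axisymmetric and satisfies
\begin{equation}\label{eq:energy}
\|u(t)\|_{n,2}\le C\|u_0\|_{n,2}\exp\Big(C\int_0^t\|u(s)\|_{1,\infty}\,ds\Big).
\end{equation}
If $T^*<\infty$, then $\|u(t)\|_{n,2}$ is unbounded as $t\to T^*$.
\end{proposition}

\begin{proof}
We prove the a priori estimate here; the routine approximation argument is in Appendix \ref{app:local}. For a small constant $\eta>0$, let
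\[
\mathcal E(u)=\sum_{|\alpha|+a\le n}\eta^a\|\partial^\alpha S^au\|_2^2\simeq\|u\|_{n,2}^2.
\]
Apply $\Gamma=\partial^\alpha S^a$ to the projected equation and pair with the divergence-free field $\Gamma u$. The Coriolis term contributes nothing. With $d_{\alpha,a}=\|\nabla\partial^\alpha S^au\|_2^2$, the relations \eqref{eq:comm} give
\[
(\Gamma\Delta u,\Gamma u)_{L^2}=-(\nabla\partial^\alpha(S-2)^au,\nabla\partial^\alpha S^au)_{L^2}\le-\tfrac12d_{\alpha,a}+C\sum_{b<a}d_{\alpha,b}.
\]
If $\eta$ is small enough, the sum of these terms with weights $\eta^a$ is nonpositive. Thus the viscous term can be discarded for every $\kappa\ge0$.

The term $u\cdot\nabla\Gamma u$ is orthogonal to $\Gamma u$. The difference $\Gamma(u\cdot\nabla u)-u\cdot\nabla\Gamma u$ is a linear combination of products of components
\begin{equation}\label{eq:products}
Z^Iu\;Z^{I'}u,\qquad |I|,|I'|\le n,\quad |I|+|I'|\le n+1.
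\end{equation}
Put $F=(u,\nabla u,Su)$, $m=n-1$ and $j=\max\{|I|-1,0\}$. By H\"older's inequality and Lemma \ref{lem:GN} with $(q_0,q_m)=(\infty,2)$,
\[
\|Z^Iu\,Z^{I'}u\|_2\lesssim\|F\|_{j,\frac{2m}j}\|F\|_{m-j,\frac{2m}{m-j}}\lesssim\|F\|_\infty\|F\|_{m,2}\lesssim\|u\|_{1,\infty}\|u\|_{n,2}.
\]
We conclude that
\begin{equation}\label{eq:dE}
\tfrac d{dt}\mathcal E(u)\le C\|u\|_{1,\infty}\,\mathcal E(u),
\end{equation}
and Gronwall's inequality gives \eqref{eq:energy}.
\end{proof}

\section{Bounds on the bilinear term}\label{sec:bilinear}

\subsection{From weighted vorticity to the $D$ norm}

\begin{lemma}\label{lem:weight}
If $f\in L^2$ is divergence-free and axisymmetric, then
\[
\|f\|_2+\|f\|_D\lesssim\sum_{j=1}^3\|x_j\curl f\|_{6,2}.
\]
\end{lemma}

\begin{proof}
Consider a field $F(\xi)=a\,\e_\theta+c\,\e_\phi=g_+\e_++g_-\e_-$ with coefficients independent of $\theta$. Then
\[
\partial_\phi F=\partial_\phi a\,\e_\theta+\partial_\phi c\,\e_\phi-c\,\e_\rho,\qquad \partial_\theta F=-a\,(\cos\theta,\sin\theta,0)+c\cos\phi\,\e_\theta,
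\]
and hence
\[
\rho^2|\nabla_\xi F|^2\ge|\partial_\phi F|^2+\frac{|\partial_\theta F|^2}{\sin^2\phi}=|a|_*^2+|c|_*^2=\tfrac12\big(|g_+|_*^2+|g_-|_*^2\big).
\]
Take $F=(\rho\partial_\rho-1)^b\,\widehat{\curl f}$, for which $g_\pm=\pm\rho\,(\rho\partial_\rho)^bh_\pm$. Since $\nabla_\xi(\rho\partial_\rho-1)=\rho\partial_\rho\nabla_\xi$, we find
\[
|(\rho\partial_\rho)^bh_\pm|_*\lesssim\big|(\rho\partial_\rho)^b\nabla_\xi\widehat{\curl f}\big|.
\]
Multiply by $\jp\rho^3$, take the $L^2(\R^3)$ norm, and use Plancherel's theorem for $b\le3$. This bounds $\|f\|_D$. It also bounds $\|f\|_2$, because $|h_\pm|\le|h_\pm|_*$.
\end{proof}

\subsection{Two identities}

Call a vector field \emph{azimuthal} if, away from the axis, it has the form $v\,x^\perp$ with $v$ a scalar function of $(r,x_3)$.

\begin{lemma}\label{lem:identities}
Let $V,W$ be $C^2$ azimuthal fields, and let $F$ be a $C^1$ scalar function. Then
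\begin{equation}\label{eq:null1}
x\,(\curl V\cdot\nabla F)=(SF)\curl V+(SV+V)\times\nabla F,
\end{equation}
and $Q=(W\cdot\nabla)\curl V$ satisfies
\begin{equation}\label{eq:null2}
x_1Q=-W_2\,\partial_3V,\qquad x_2Q=W_1\,\partial_3V,\qquad x_3Q=e_3\times\big((SV\cdot\nabla)W\big)+W_2\,\partial_1V-W_1\,\partial_2V.
\end{equation}
\end{lemma}

\begin{proof}
Since $x\cdot V=0$, we have
\[
0=\nabla(x\cdot V)=x\times\curl V+SV+V.
\]
Inserting this into $\nabla F\times(x\times\curl V)=x\,(\curl V\cdot\nabla F)-(SF)\curl V$ proves \eqref{eq:null1}.

By continuity, it is enough to prove \eqref{eq:null2} away from the axis. Write $V=v\,x^\perp$ and $W=w\,x^\perp$. The horizontal part of $\curl V$ is $-\partial_3v\,(x_1,x_2,0)$, so \eqref{eq:axi} gives
\[
Q=w\,e_3\times\curl V=-w\,\partial_3V.
\]
The first two formulas follow from $x_1w=W_2$ and $x_2w=-W_1$. Using also $x_3\partial_3=S-x_1\partial_1-x_2\partial_2$, we get
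\[
x_3Q=-w\,SV+W_2\,\partial_1V-W_1\,\partial_2V.
\]
Finally $SV=\tilde v\,x^\perp$ with $\tilde v=Sv+v$. By \eqref{eq:axi} again,
\[
e_3\times\big((SV\cdot\nabla)W\big)=\tilde v\,e_3\times(e_3\times W)=-\tilde v\,W=-w\,SV.\qedhere
\]
\end{proof}

The right-hand sides of \eqref{eq:null1} and \eqref{eq:null2} are bilinear expressions with constant coefficients, with at most one $Z$ on each factor. In particular, applying further fields $Z$ creates no singularity on the axis.

\subsection{The nonlinear estimate}

\begin{proposition}\label{prop:nonlinear}
For every divergence-free axisymmetric $u\in\HH^n$,
\[
\|\NN(u)\|_2+\|\NN(u)\|_D\lesssim\|\Psi\|_{8,8}\,\|u\|_{8,8/3}\lesssim\|\Psi\|_8^{19/15}\,\|u\|_{n,2}^{11/15}.
\]
\end{proposition}

\begin{proof}
An axisymmetric field $f$ is the sum of an azimuthal part $f^\circ$ and a meridional part, orthogonal to $x^\perp$. The reflection $R=\operatorname{diag}(1,-1,1)$ reverses the first and preserves the second. Thus
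\begin{equation}\label{eq:reflect}
f^\circ(x)=\tfrac12\big(f(x)-Rf(Rx)\big),\qquad\text{and so}\qquad \|f^\circ\|_{m,q}\le\|f\|_{m,q}.
\end{equation}
The curl of an azimuthal field is meridional, and the curl of an axisymmetric meridional field is azimuthal. Hence
\[
u=\curl\Psi^\circ+u^\circ,\qquad \omega=\curl u^\circ+\omega^\circ.
\]
We insert these into $\curl\NN(u)=(u\cdot\nabla)\omega-(\omega\cdot\nabla)u$. By \eqref{eq:axi}, $(u^\circ\cdot\nabla)\omega^\circ=(\omega^\circ\cdot\nabla)u^\circ$, and we are left with
\[
\curl\NN(u)=(\curl\Psi^\circ\cdot\nabla)\omega-(\curl u^\circ\cdot\nabla)u+(u^\circ\cdot\nabla)\curl u^\circ-(\omega^\circ\cdot\nabla)\curl\Psi^\circ.
\]
Apply \eqref{eq:null1} to each Cartesian component of the first two terms, and \eqref{eq:null2} to the last two. Every component of $x_j\curl\NN(u)$ is then a linear combination, with constant coefficients, of products of components
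\[
Z^IV\;Z^{I'}F,\qquad |I|,|I'|\le1,\quad V\in\{\Psi^\circ,u^\circ\},\quad F\in\{\omega,u,u^\circ,\omega^\circ\}.
\]
By the Leibniz rule, H\"older's inequality and \eqref{eq:reflect},
\[
\|x_j\curl\NN(u)\|_{6,2}\lesssim\big(\|\Psi\|_{7,8}+\|u\|_{7,8}\big)\big(\|u\|_{7,8/3}+\|\omega\|_{7,8/3}\big)\lesssim\|\Psi\|_{8,8}\|u\|_{8,8/3}.
\]
Lemma \ref{lem:weight} now gives the first inequality.

For the second, H\"older's inequality gives $\|u\|_{8,8/3}\lesssim\|u\|_{8,8}^{1/3}\|u\|_{8,2}^{2/3}$, so that
\[
\|\Psi\|_{8,8}\|u\|_{8,8/3}\lesssim\|\Psi\|_{9,8}^{4/3}\|u\|_{n,2}^{2/3}.
\]
By Lemma \ref{lem:GN} with $q_0=q_m=8$, $j=9$, $m=180$, and then by \eqref{eq:Sobolev},
\[
\|\Psi\|_{9,8}\lesssim\|\Psi\|_8^{19/20}\|\Psi\|_{180,8}^{1/20}\lesssim\|\Psi\|_8^{19/20}\|u\|_{n,2}^{1/20}.
\]
The last two displays complete the proof.
\end{proof}

\section{$D$-norm bounds and the bootstrap}\label{sec:close}

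\begin{proof}[Proof of Theorem \ref{thm:boot}]
Constants in this proof do not depend on $K$. Suppose that $\MM(T)\le2K\epsilon$, and let $t\le T$. If $K\epsilon^*$ is small enough, \eqref{eq:energy} gives
\[
\|u(t)\|_{n,2}\le C\epsilon\jp t^{2CK\epsilon}\le C\epsilon\jp t^{1/100}.
\]
Since $\frac{13}{16}\cdot\frac{19}{15}-\frac1{100}\cdot\frac{11}{15}>\frac{51}{50}$, Proposition \ref{prop:nonlinear} yields
\begin{equation}\label{eq:Ndecay}
\|\NN(u(t))\|_2+\|\NN(u(t))\|_D\lesssim K^2\epsilon^2\jp t^{-51/50}.
\end{equation}
Splitting the integral at $s=t/2$ shows that
\[
\int_0^t\jp{t-s}^{-\gamma}\jp s^{-51/50}\,ds\lesssim\jp t^{-\gamma},\qquad \gamma\in\{\tfrac{13}{16},1\}.
\]
Formula \eqref{eq:Duhamel} holds in $\HH^3$, on which both norms appearing in $\MM$ are continuous by \eqref{eq:Sobolev}. Applying Proposition \ref{prop:decay} to each of its terms, we obtain
\[
\MM(T)\le C_1\epsilon+C_2K^2\epsilon^2,
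\]
where $C_1\ge1$ is the constant of that proposition. The same proposition gives $\MM(0)\le C_1\epsilon$. It remains to take $K=2C_1$, and then $\epsilon^*$ so small that also $C_2K^2\epsilon^*\le C_1$.
\end{proof}

\begin{remark}
When $\kappa=0$, every estimate above holds for negative times as well. The group $\T_0(t)$ is then unitary, and \eqref{eq:Ndecay} shows that $\T_0(-t)u(t)$ converges in $L^2$ as $t\to\pm\infty$. We therefore also recover the scattering statement of \cite[Theorem 1.1]{GPW}.
\end{remark}

\appendix
\section{Supplementary lemmas}

\subsection{Local solutions}\label{app:local}

We complete the proof of Proposition \ref{prop:energy}, using the classical local theory \cite[Chapter 3]{MB}. For $\kappa\ge0$ and divergence-free data in $H^m$, with $m\ge4$ an integer, it provides a unique local solution in $C_tH^m$. This solution is the limit in $C_tL^2$ of solutions of the mollified equations, and it continues in $H^m$ as long as $\int\|\nabla u\|_\infty\,dt$ is finite. The Coriolis term does not affect this theory, since it is a bounded skew-adjoint Fourier multiplier on divergence-free fields. Axisymmetry is preserved by uniqueness.

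To propagate $S$-regularity, let $\Pi=\psi(\tau|\nabla|)$ with $\tau>0$, and consider
\[
\dt u^\tau-\kappa\Delta u^\tau+\PP(e_3\times u^\tau)+\Pi\,\PP(\Pi u^\tau\cdot\nabla\Pi u^\tau)=0,\qquad u^\tau(0)=\Pi u_0.
\]
This is an ordinary differential equation in the closed subspace of $\HH^n$ of divergence-free fields with Fourier support in $\{|\xi|\le2/\tau\}$. The operator $\Pi$ and its iterated commutators with $S$ are convolutions with kernels whose $L^1$ norms do not depend on $\tau$. The commutators tend strongly to zero in $L^2$, so $\Pi u_0\to u_0$ in $\HH^n$ as $\tau\to0$.

In the energy computation, the top order term is now $\Pi(\Pi u^\tau\cdot\nabla\Pi\Gamma u^\tau)$, which is orthogonal to $\Gamma u^\tau$. All other nonlinear terms have the form \eqref{eq:products}, with such convolutions applied to $u^\tau$ and to the product. Hence \eqref{eq:dE} holds for $u^\tau$, uniformly in $\tau$. By \eqref{eq:Sobolev}, the $u^\tau$ are bounded in $\HH^n$ on an interval of length $c/\|u_0\|_{n,2}$.

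On this interval $u^\tau\to u$ in $C_tL^2$. By Lemma \ref{lem:GN} the convergence holds in $C_t\HH^{n-1}$, and hence in $\|\cdot\|_{1,\infty}$. Weak lower semicontinuity gives
\[
\mathcal E(u(t))\le\mathcal E(u_0)\exp\Big(C\int_0^t\|u(s)\|_{1,\infty}\,ds\Big).
\]
We can restart this argument as long as $\|u(t)\|_{n,2}$ remains bounded, which proves Proposition \ref{prop:energy}.

\subsection{Comparison with the $X$ norm}

This subsection is used only for Corollary \ref{cor:Ko}. For $l\ge0$, let $\bar R_{\le l}$ act on the angular variable by multiplying spherical harmonics of degree $m$ by $\psi(2^{-l}m)$. For $l\ge1$, let $\bar R_l=\bar R_{\le l}-\bar R_{\le l-1}$. These operators commute with the Fourier transform and with radial multipliers, and $\bar R_l=\bar R_{\le l+1}\bar R_l$. Put $\varphi_p=\varphi(2^{-p}\sin\phi)$, and let $P_{k,p}$ be the multiplier $\varphi(2^{-k}\rho)\varphi_p$. The norm used in \cite{GPW,Ko} is
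\begin{equation}\label{eq:X}
\|U\|_X=\sup_{k\in\Z,\ p\le0,\ l\ge-p}2^{3k^+}2^{l+\beta(l+p)}\|P_{k,p}R_lU\|_2,\qquad
R_l=\begin{cases}\bar R_{\le l},&l=-p,\\ \bar R_l,&l>-p.\end{cases}
\end{equation}

We need one standard estimate \cite[Section 2.6]{DX}. The kernel of $\bar R_{\le l}$ on the unit sphere has the form $L_l(\cos d)$, where $d$ is the geodesic distance, and for every $A>0$,
\[
|L_l^{(j)}(\cos d)|\lesssim_A2^{(2+2j)l}(1+2^ld)^{-A},\qquad j=0,1.
\]
In particular, the gradient of the kernel is $O(2^{3l}(1+2^ld)^{1-A})$. The weight $\lambda_l=1+2^l\sin\phi$ changes by at most a factor $1+2^ld$ between points at distance $d$. Schur's test therefore gives
\begin{equation}\label{eq:Schur}
\|\lambda_l^\gamma\,\partial_\phi^j\bar R_{\le l}h\|_2\lesssim2^{jl}\|\lambda_l^\gamma h\|_2,\qquad j=0,1,\quad|\gamma|\le2.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $\beta>0$, let $f$ be divergence-free and axisymmetric, and put $U^\pm=U^\pm[f]$. Then
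\[
\|f\|_{n,2}\lesssim\sum_\pm\Big(\|U^\pm\|_{H^n}+\sum_{a\le n}\|S^aU^\pm\|_2\Big),\qquad \|f\|_D\lesssim_\beta\sum_\pm\sum_{b\le3}\|S^bU^\pm\|_X.
\]
\end{lemma}

\begin{proof}
On an interval of length $\log2$, the one-dimensional interpolation inequality gives
\[
2^{k(n-a)}\|g^{(a)}\|_{L^2}\lesssim\|g^{(n)}\|_{L^2}+2^{kn}\|g\|_{L^2},\qquad k\ge0,\quad0\le a\le n.
\]
Apply it to $h_\pm$, in the variable $\log\rho$, on $2^k\le\rho\le2^{k+1}$. Then square, multiply by $2^{3k}$, integrate over the angles, and sum over $k\ge0$. This controls $\rho^{n-a}(\rho\partial_\rho)^ah_\pm$ in $L^2(\rho\ge1)$. On $\{\rho\le1\}$ spatial derivatives cost nothing. The first estimate follows from \eqref{eq:amp} and \eqref{eq:comm}.

For the second, we may assume $\beta\le1$, because \eqref{eq:X} increases with $\beta$. Let $U$ be one of the $S^bU^\pm$, normalized by $\|U\|_X=1$. Fix $k$, and put $h=2^{3k^+}\varphi(2^{-k}\rho)\widehat U$. It suffices to prove that
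\begin{equation}\label{eq:goal}
2^{-p}\|h\|_{L^2(\phi\in I_p)}+\|\partial_\phi h\|_{L^2(\phi\in I_p)}\lesssim1\qquad\text{for all }p\le0,
\end{equation}
where the norms are taken with respect to $d\xi$. By \eqref{eq:X},
\begin{equation}\label{eq:Xinfo}
\|\varphi_p\bar R_{\le-p}h\|_2\lesssim2^p,\qquad \|\varphi_p\bar R_lh\|_2\lesssim2^{-l-\beta(l+p)}\quad(l>-p).
\end{equation}
Summing in $l$ gives $\|\varphi_ph\|_2\lesssim2^p$, which bounds the first term of \eqref{eq:goal}. It also gives
\[
\|\lambda_l^{-2}h\|_2\lesssim\sum_{p\le0}2^p(1+2^{l+p})^{-2}\lesssim2^{-l}.
\]
Hence, by \eqref{eq:Schur},
\begin{equation}\label{eq:low}
2^l\|\lambda_l^{-2}\bar R_{\le l}h\|_2+\|\lambda_l^{-2}\partial_\phi\bar R_{\le l}h\|_2\lesssim1.
\end{equation}
For $l\ge1$, we estimate $\bar R_lh$ by \eqref{eq:low} where $\sin\phi\le2^{1-l}$, and by \eqref{eq:Xinfo} elsewhere:
\[
\|\lambda_l^{\beta/2}\bar R_lh\|_2\lesssim2^{-l}+\sum_{-l<p\le0}2^{-l-\beta(l+p)/2}\lesssim2^{-l}.
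\]
Since $\bar R_l=\bar R_{\le l+1}\bar R_l$, the bound \eqref{eq:Schur} yields $\|\lambda_l^{\beta/2}\partial_\phi\bar R_lh\|_2\lesssim1$. Now write $h=\bar R_{\le-p}h+\sum_{l>-p}\bar R_lh$, and note that $\lambda_l\simeq2^{l+p}$ on $I_p$ for $l\ge-p$. Using \eqref{eq:low} with $l=-p$ for the first piece, we obtain
\[
\|\partial_\phi h\|_{L^2(\phi\in I_p)}\lesssim1+\sum_{l>-p}2^{-\beta(l+p)/2}\lesssim1.
\]
This proves \eqref{eq:goal}.
\end{proof}

\end{document}
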